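\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\NN}{\mathbb N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Kc}{\mathcal K}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{The linear strand of polyomino ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in characteristic zero, all Betti numbers in the linear strand of the ideal of inner minors of an arbitrary polyomino, and we show that the length of this strand depends only on the largest perimeter of a rectangle inside the polyomino. We also determine the linear strand for the $t$-minors of any partial matrix of indeterminates, hence for the $t$-minors of two-sided ladders and for the toric ideals of all bipartite graphs.
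\end{abstract}

\maketitle

\section*{Introduction}

A polyomino is a finite set of unit squares of the plane grid which is connected along edges. Qureshi \cite{Q} associated with such a figure $\Pc$ the ideal $I_\Pc$ generated by the $2$-minors of all rectangles contained in $\Pc$. Familiar examples are the ideals of $2$-minors of generic matrices and of ladders, and the join-meet ideals of planar distributive lattices. Herzog, Qureshi and Shikama \cite{HQS} took up for polyomino ideals the questions traditionally asked about these examples, and proved that a balanced polyomino defines a normal Cohen--Macaulay domain. The balanced polyominoes were soon identified with those without holes \cite{HS}, and their ideals with toric ideals of bipartite graphs \cite{QSS}. Later work is surveyed in \cite{NQ}.

One of the questions listed in \cite{HQS} is that of the minimal free resolution. For a rectangle it is answered, in characteristic zero, by Lascoux \cite{L}. For other shapes the general results that we know of decide when the resolution is linear for a given number of steps. They are due to Ene, Herzog and Hibi \cite{EHH} for convex polyominoes, and to Greif and McCullough \cite{GM} for toric ideals of bipartite graphs. They show that linearity usually fails already at the first syzygies. From the next step on, the Hilbert series no longer tells how many linear syzygies there are, or where they stop.

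In this paper we compute the Betti numbers of the whole linear strand of $I_\Pc$, in characteristic zero, for every polyomino $\Pc$. The polyomino may have holes, and its ideal need not be prime. Each multigraded Betti number in the strand is an explicit binomial coefficient, except that every rectangular frame around a hole contributes one further second syzygy, see Theorem~\ref{main}. As a consequence (Corollary~\ref{green}),
\[
\beta_{i,i+2}(I_\Pc)\neq 0\iff \text{$\Pc$ contains a $w\times h$ rectangle of cells with $w+h=i+2$.}
\]
The implication from right to left is an instance of the non-vanishing theorem of Green and Lazarsfeld. The converse is the analogue for polyominoes of Green's conjecture on canonical curves; see \cite{G} for both. We do not determine the higher strands in general.

Section~\ref{strands} contains the definitions and what we need from Lascoux's resolution. In Section~\ref{partial} we consider the ideal $I_t(G)$ generated by those $t$-minors of a generic matrix whose entries lie in an arbitrary set $G$ of positions. Theorem~\ref{formula} says that for a multidegree $u$ of total degree $i+t$,
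\[
\beta_{i,u}(I_t(G))=\binom{\gamma(u)-2}{i+2t-2},
\]
where $\gamma(u)$ is the number of components of the bipartite graph which the positions outside $G$ define on the rows and columns occurring in $u$. This settles the case of balanced polyominoes, together with that of ladders and of bipartite graphs. In Section~\ref{polyominoes} we pass to arbitrary polyominoes, and we obtain the complete Betti table from the Hilbert series when the regularity is small.

The closest earlier result is the description by Herzog, Kiani and Saeedi Madani \cite{HKS} of the linear strand of ideals generated by \emph{maximal} minors. Components of a complementary graph also govern the linear strand of a monomial edge ideal \cite{RV}. Our use of anticommuting variables is in the spirit of the action of the Lie superalgebra $\mathfrak{gl}(m|n)$ on Lascoux's resolution \cite{AW}, and the case $t=1$ of Lemma~\ref{span} is closely related to a rank computation for perfect matchings by Raz and Spieker \cite{RS}. The idea of grading $I_\Pc$ by the quadrants of its holes is taken from \cite{MRR}.

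\section{Ideals of minors and their linear strands}
\label{strands}

Throughout, $K$ is a field of characteristic $0$, and $\binom nk=0$ whenever $n<k$. Let $M$ and $N$ be disjoint finite ordered sets. Their elements are called {\em rows} and {\em columns}, respectively, and both are called {\em lines}. The elements of $M\times N$ are {\em positions}. Let $X=(x_e)_{e\in M\times N}$ be a matrix of indeterminates and $S=K[X]$. For $G\subset M\times N$ and $t\geq 2$, let $I_t(G)\subset S$ be the ideal generated by the $t$-minors of $X$ all of whose entries have their position in $G$. For $G=M\times N$ we write $I_t(X)$. Variables which do not occur in the generators of an ideal have no effect on its Betti numbers, so we always work in $S$.

The {\em multidegree} of a monomial is the vector $u\in\NN^{M\cup N}$ whose entry $u_v$ counts the factors on the line $v$. The ordinary degree $d$ of the monomial is the {\em weight} of $u$. Let $A_u\subset M$ and $B_u\subset N$ be the sets of rows and columns $v$ with $u_v>0$. Note that
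\begin{equation}
\label{small}
|A_u|\leq d\quad\text{and}\quad |B_u|\leq d.
\end{equation}
For $e\in A_u\times B_u$ we denote by $u-e$ the difference of $u$ and the multidegree of $x_e$.

Let $\Kc$ be the Koszul complex of the variables. It is the exterior algebra over $S$ on generators $\xi_e$, with differential $\kappa(\xi_e)=x_e$, and $\xi_e$ has the same degree as $x_e$ in all gradings. Let $J\subset S$ be a graded ideal which is zero in degrees less than $t$. We write $Z_i(J)$ for the space of cycles of $\Kc$ of homological degree $i$ whose coefficients are forms of degree $t$ in $J$. The complex $J\Kc$ has no boundaries in this degree, so
\[
Z_i(J)=\Tor_i^S(J,K)_{i+t}.
\]
The dimensions $\beta_{i,i+t}(J)$ of these spaces are the ranks in the {\em linear strand} of $J$. They depend only on the component of $J$ of degree $t$.

\begin{Lemma}
\label{support}
The space $Z_i(I_t(G))$ consists of those elements of $Z_i(I_t(X))$ in which only the $x_e$ and $\xi_e$ with $e\in G$ occur.
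\end{Lemma}

\begin{proof}
Distinct $t$-minors have no common monomial. Hence a linear combination of $t$-minors lies in $S'=K[x_e\colon e\in G]$ only if each minor occurring in it does. The elements in question therefore form the space $\Tor_i^{S'}(J',K)_{i+t}$, where $J'\subset S'$ has the same generators as $I_t(G)$. This space is contained in $Z_i(I_t(G))$, and it has the same dimension because $S$ is a polynomial ring over $S'$.
\end{proof}

\begin{Proposition}
\label{lascoux}
Let $t\geq 2$, and let $u$ have weight $i+t$. Then
\[
\dim_K Z_i(I_t(X))_u=\binom{|A_u|+|B_u|-2}{i+2t-2}.
\]
\end{Proposition}

\begin{proof}
By Lascoux's theorem (\cite{L}, see also \cite[Section 6.1]{W}) there is an isomorphism of $\mathrm{GL}(K^M)\times \mathrm{GL}(K^N)$-modules
\[
Z_i(I_t(X))\cong\bigoplus_{a+b=i}\mathbb S_{(a+1,1^{t-1+b})}K^M\otimes \mathbb S_{(b+1,1^{t-1+a})}K^N,
\]
where the Schur functors are indexed so that $\mathbb S_{(1^t)}=\bigwedge^t$. A semistandard tableau of hook shape with given content is determined by its first column, and this column begins with the smallest letter. So the component of multidegree $u$ has dimension
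\[
\sum_{a+b=i}\binom{|A_u|-1}{t-1+b}\binom{|B_u|-1}{t-1+a}.
\]
By (\ref{small}) the sum does not change if $a$ or $b$ is allowed to be negative. Now apply Vandermonde's identity.
\end{proof}

\section{Linear syzygies of the minors of a partial matrix}
\label{partial}

In this section we write down all elements of $Z_i(I_t(X))$, in a form which shows the variables that occur in them.

Let $E$ be the exterior algebra over $K$ with one generator $a_v$ for each line $v$, and let $\partial$ be the odd derivation of $E$ with $\partial a_v=1$ for all $v$. Then
\begin{equation}
\label{simplex}
\partial(a_{v_0}a_{v_1}\cdots a_{v_j})=(a_{v_1}-a_{v_0})\cdots(a_{v_j}-a_{v_0}).
\end{equation}
For a position $e=(r,s)$ and a multidegree $u\neq 0$ we set
\[
q_e=a_ra_s,\qquad \ell_e=\partial q_e=a_s-a_r,\qquad
\ell_u=\sum_{s\in N}u_sa_s-\sum_{r\in M}u_ra_r.
\]
Let $L_u$ be the span of the differences $a_v-a_{v'}$ with $v,v'\in A_u\cup B_u$. It has dimension $|A_u|+|B_u|-1$, it is spanned by the $\ell_e$ with $e\in A_u\times B_u$, and it contains $\ell_u$. We regard $\bigwedge^jL_u$ as a subspace of $E$. If $u$ has weight at least $2$ and $e=(r,s)\in A_u\times B_u$, then $\ell_u=\ell_{u-e}+\ell_e$, and
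\begin{equation}
\label{multiple}
L_u=L_{u-e}+K\ell_e\qquad\text{if $u_r\geq 2$ or $u_s\geq 2$.}
\end{equation}

Let $t\geq1$, and let $u$ have weight $i+t$. A {\em $t$-symbol} of multidegree $u$ is an element
\[
\ell_{e_1}\cdots\ell_{e_i}\,\partial(q_{f_1}\cdots q_{f_t})\in E,
\]
where $x_{e_1}\cdots x_{e_i}x_{f_1}\cdots x_{f_t}$ has multidegree $u$. Let $T_u^t$ be the span of these symbols, and let $T_u^t(e)$ be the span of those for which $e$ is one of $e_1,\ldots,e_i,f_1,\ldots,f_t$. To a linear form $\omega$ on $T_u^t$ we attach the element
\[
z_\omega=\sum \omega\bigl(\ell_{e_1}\cdots\ell_{e_i}\,\partial(q_{f_1}\cdots q_{f_t})\bigr)\;x_{f_1}\cdots x_{f_t}\,\xi_{e_1}\cdots\xi_{e_i}\in\Kc,
\]
where the sum runs over the basis monomials of $\Kc$ of this shape and of multidegree $u$.

\begin{Lemma}
\label{cycle}
For $t\geq 2$, the assignment $\omega\mapsto z_\omega$ is an injective linear map from $(T_u^t)^*$ to $Z_i(I_t(X))_u$.
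\end{Lemma}

\begin{proof}
Injectivity is clear. In the graded-commutative algebra $\Kc\otimes_K E$ consider
\[
\Xi=\sum_e\xi_e\ell_e,\qquad Y=\sum_e x_eq_e,\qquad D=\sum_e x_e\ell_e.
\]
Here $\Xi$ and $Y$ are even, $D$ is odd, $\kappa\Xi=D=\partial Y$, and $\kappa Y=\kappa D=0$. Set
\[
\Theta=\Xi^i\,\partial(Y^t)=t\,\Xi^iY^{t-1}D.
\]
Since $D^2=0$, we have $\kappa\Theta=0$. The coefficients of $Y^t$ with respect to the monomial basis of $E$ are scalar multiples of $t$-minors. Hence the coefficients of $\Theta$ are linear combinations of $t$-minors. Now take the part of $\Theta$ which has multidegree $u$ in $\Kc$, and apply $\omega$ to the factor in $E$. The result is $\pm\, i!\,t!\,z_\omega$, and the assertion follows.
\end{proof}

\begin{Lemma}
\label{span}
Let $u$ have weight $d$, let $1\leq t\leq d$, and set $k=d+t-2$.
\begin{enumerate}
\item[{\em (a)}] $T_u^t=\ell_u\bigwedge^kL_u$.
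\item[{\em (b)}] If $t\geq 2$ and $e\in A_u\times B_u$, then $T_u^t(e)=\ell_u\ell_e\bigwedge^{k-1}L_u$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (\ref{simplex}), a nonzero symbol is a product of $k+1$ independent elements of $L_u$ whose span contains all $\ell_{e_j}$ and all $\ell_{f_j}$. This span then contains their sum $\ell_u$ as well. This gives the inclusion $\subset$ in (a), and also in (b) unless $\ell_e$ and $\ell_u$ are proportional. In that case $\dim L_u=1$, and both sides of (b) vanish.

We prove the opposite inclusions by induction on $d$. The case $d=1$ is trivial, so let $d\geq2$.

\medskip
Suppose first that $t=1$. The $1$-symbols are the products of $d$ elements $\ell_e$. By induction,
\[
T_u^1=\sum_{e\in A_u\times B_u}\ell_eT^1_{u-e}=\ell_uU,\qquad\text{where}\quad
U=\sum_{e\in A_u\times B_u}\ell_e{\textstyle\bigwedge^{d-2}}L_{u-e}.
\]
So it suffices to show that $U=\bigwedge^{d-1}L_u$. This is clear for $d=2$. Let $d\geq 3$, and let $\psi$ be a linear form on $\bigwedge^{d-1}L_u$ which vanishes on $U$. For $v_1,\ldots,v_d\in A_u\cup B_u$ write
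\[
\psi(v_1,\ldots,v_d)=\psi(\partial(a_{v_1}\cdots a_{v_d})).
\]
This function is alternating, and by (\ref{simplex}) it determines $\psi$. For $e=(r,s)\in A_u\times B_u$ and $m=a_{v_2}\cdots a_{v_d}$ we have $\partial(a_rm)-\partial(a_sm)=\ell_e\partial m$. Therefore
\begin{equation}
\label{exchange}
\psi(r,v_2,\ldots,v_d)=\psi(s,v_2,\ldots,v_d)
\end{equation}
whenever $r,s\notin\{v_2,\ldots,v_d\}$. If $u_r\geq 2$ or $u_s\geq2$, then by (\ref{multiple}) this holds for all $v_2,\ldots,v_d$.

Assume that some entry of $u$ is at least $2$. By symmetry, let it be $u_r$ for a row $r$. Then (\ref{exchange}) allows us to replace each column among the arguments of $\psi$ by $r$. Afterwards all $d$ arguments belong to $A_u$. Since $|A_u|<d$, two of them agree, and so $\psi=0$.

Otherwise $|A_u|=|B_u|=d$. Let $v_1,\ldots,v_d$ be distinct. Since $d\geq3$, we may assume by symmetry that $v_1$ and $v_2$ are rows. Then there are two columns $s,s'\in B_u$ which are not among the $v_j$. Four applications of (\ref{exchange}) give
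\begin{align*}
\psi(v_1,v_2,\ldots)&=\psi(s,v_2,\ldots)=\psi(s,s',\ldots)\\
&=\psi(v_2,s',\ldots)=\psi(v_2,v_1,\ldots).
\end{align*}
Thus again $\psi=0$. This proves (a) for $t=1$.

\medskip
Now let $t\geq2$. Since the $\ell_e$ span $L_u$, part (a) follows from (b). To prove (b), let $e=(r,s)$ and $u'=u-e$, so that $\ell_e\ell_u=\ell_e\ell_{u'}$. We first observe that the space
\[
H=\ell_e\ell_{u'}{\textstyle\bigwedge^{k-1}}L_{u'}
\]
is contained in $T_u^t(e)$. Indeed, if $t<d$, then $H=\ell_eT^t_{u'}$ by induction. If $t=d$, then $H=0$, because $\dim L_{u'}\leq 2d-3<k$. In view of (\ref{multiple}), this proves (b) unless $u_r=u_s=1$.

Let $u_r=u_s=1$. Choose $v\in A_{u'}$ and set $y=a_r-a_v$. Then $L_u=L_{u'}\oplus K\ell_e\oplus Ky$, and the right-hand side of (b) equals
\[
H+\ell_e\,y\,\ell_{u'}{\textstyle\bigwedge^{k-2}}L_{u'}=H+\ell_e\,y\,T^{t-1}_{u'},
\]
again by induction. Let $\sigma=\ell_{e_1}\cdots\ell_{e_i}\partial(q_{f_1}\cdots q_{f_{t-1}})$ be a nonzero $(t-1)$-symbol of multidegree $u'$, and let $v'$ be the row of $f_1$. By (\ref{simplex}),
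\[
\ell_{e_1}\cdots\ell_{e_i}\,\partial(q_{f_1}\cdots q_{f_{t-1}}q_e)=\pm\,\ell_e(a_r-a_{v'})\sigma .
\]
The left-hand side lies in $T^t_u(e)$. The right-hand side is congruent to $\pm\ell_ey\sigma$ modulo $H$, since $a_v-a_{v'}\in L_{u'}$. Hence $\ell_ey\sigma\in T_u^t(e)$, and (b) follows.
\end{proof}

Let $G\subset M\times N$. For a multidegree $u$, let $F_u$ be the bipartite graph with vertex set $A_u\cup B_u$ whose edges are the positions in $(A_u\times B_u)\setminus G$. We denote by $\gamma(u)$, or by $\gamma(A_u,B_u)$, the number of connected components of $F_u$, isolated vertices included.

\begin{Theorem}
\label{formula}
Let $G\subset M\times N$, let $t\geq2$ and $i\geq0$, and let $u$ be a multidegree of weight $i+t$. Then
\[
\beta_{i,u}(I_t(G))=\binom{\gamma(u)-2}{i+2t-2}.
\]
\end{Theorem}

\begin{proof}
Set $d=i+t$ and $k=i+2t-2$. By Lemma~\ref{span}(a), multiplication by $\ell_u$ identifies $\bigwedge^k(L_u/K\ell_u)$ with $T^t_u$. Thus $T_u^t$ has the dimension found in Proposition~\ref{lascoux}, and the map $\omega\mapsto z_\omega$ of Lemma~\ref{cycle} is bijective.

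By construction, neither $x_e$ nor $\xi_e$ occurs in $z_\omega$ if and only if $\omega$ vanishes on $T^t_u(e)$. So Lemma~\ref{support} and Lemma~\ref{span}(b) yield
\[
Z_i(I_t(G))_u^*\cong T_u^t\Big/\sum_{e}T_u^t(e)\cong{\textstyle\bigwedge^k}W,
\qquad W=L_u\Big/\Bigl(K\ell_u+\sum_{e}K\ell_e\Bigr),
\]
where $e$ runs over the edges of $F_u$.

Dividing by these $\ell_e$ identifies the generators $a_v$ within each component of $F_u$. Hence $L_u/\sum_eK\ell_e$ has dimension $\gamma(u)-1$. If the image of $\ell_u$ in this space is not zero, then $\dim W=\gamma(u)-2$, and we are done. If it is zero, then in each component the sum of the entries of $u$ over the rows equals that over the columns. In particular each component contains a row, and so $\gamma(u)\leq d\leq k$ by (\ref{small}). Then both $\bigwedge^kW$ and the binomial coefficient vanish.
\end{proof}

\begin{Corollary}
\label{total}
Let $G\subset M\times N$, $t\geq 2$ and $i\geq0$.
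\begin{enumerate}
\item[{\em (a)}] With the sum taken over all nonempty $A\subset M$ and $B\subset N$,
\[
\beta_{i,i+t}(I_t(G))=\sum_{A,B}\binom{i+t-1}{|A|-1}\binom{i+t-1}{|B|-1}\binom{\gamma(A,B)-2}{i+2t-2}.
\]
\item[{\em (b)}] This number is nonzero if and only if $G$ contains a set $A\times B$ with $|A|,|B|\geq t$ and $|A|+|B|=i+2t$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) The first two factors count the multidegrees $u$ of weight $i+t$ with $A_u=A$ and $B_u=B$.

(b) A set $A\times B$ as stated has $|A|,|B|\leq i+t$ and $\gamma(A,B)=i+2t$, so it gives a positive term in (a). Conversely, let $\beta_{i,u}(I_t(G))\neq0$. Then $F_u$ has at least $i+2t$ components. Choose $i+2t$ lines in distinct components, and let $A$ be the rows and $B$ the columns among them. Then $A\times B\subset G$. By (\ref{small}) we have $|A|,|B|\leq i+t$, and hence $|A|,|B|\geq t$.
\end{proof}

These results apply directly to three classes of ideals. If $G$ is a two-sided ladder, then $I_t(G)$ is the usual ladder determinantal ideal. If $G$ is viewed as a bipartite graph, then its toric ideal contains no linear forms and has the same quadrics as $I_2(G)$, hence the same linear strand. Finally, let $\Pc$ be a balanced polyomino in the sense of \cite{HQS}. Take its maximal horizontal and vertical edge intervals as rows and columns, and let $G$ consist of the pairs which meet, so that $G$ is identified with the vertex set of $\Pc$. Then $I_\Pc\subset I_2(G)$, and equality holds because each generator of $I_2(G)$ is the binomial of an admissible labeling.

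Not all linear syzygies come from full submatrices. Let $G$ be a square matrix of size $t+1$ with one entry deleted. The two maximal full submatrices contribute $t$ each to $\beta_{1,t+1}$, and the multidegree $(1,\ldots,1)$, for which $\gamma=2t+1$, contributes one more.

The hypothesis on $K$ cannot be dropped. For the $2$-minors of a $5\times5$ matrix, Hashimoto \cite{Ha} showed that $\beta_{2,5}$ is larger in characteristic $3$ than in characteristic $0$. Since the Hilbert series does not depend on the field and $\beta_{1,5}=0$, the same is then true for $\beta_{3,5}$.

\section{Linear syzygies of arbitrary polyominoes}
\label{polyominoes}

Now let $M$ and $N$ be disjoint copies of intervals of integers, so that the positions are points of the plane grid. A {\em cell} is a square $[r,r+1]\times[s,s+1]$. Let $\Pc$ be any nonempty set of cells with vertices in $M\times N$. It is a {\em polyomino} if it is connected along edges, but this will play no role. A rectangle $[r,r']\times[s,s']$ with $r<r'$ and $s<s'$ is an {\em inner interval} if all its cells belong to $\Pc$. Then $x_{rs}x_{r's'}-x_{rs'}x_{r's}$ is an {\em inner minor}. The inner minors generate the ideal $I_\Pc$. We write $K[\Pc]$ for its residue class ring, with the variables restricted to the vertices of $\Pc$.

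We call a cell with vertices in $M\times N$ a {\em gap} if it does not belong to $\Pc$. A gap $[r,r+1]\times[s,s+1]$ splits the rows into the sets $M_1$ and $M_2$ of those which are $\leq r$ and $>r$. Likewise it splits the columns into $N_1$ and $N_2$. The four sets $Q_{ab}=M_a\times N_b$ are its {\em quadrants}.

The {\em fine degree} of a monomial consists of its multidegree together with the number of its factors in each quadrant of each gap. An inner interval contains no gap. So, for a given gap, either the two rows or the two columns of an inner minor lie on the same side of it. It follows that $I_\Pc$ is homogeneous for the fine degree.

We say that a fine degree $\alpha$ {\em surrounds} a gap if it has at least one factor in each of its four quadrants. Suppose that $\alpha$ surrounds no gap, and let $u$ be its multidegree. Let $F_\alpha$ be the bipartite graph on $A_u\cup B_u$ whose edges are the positions lying in a quadrant, of some gap, in which $\alpha$ has no factor. Let $\gamma(\alpha)$ be the number of components of $F_\alpha$.

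A {\em frame} of $\Pc$ is a choice of rows $r_1<r_2<r_3<r_4$ and columns $s_1<s_2<s_3<s_4$ such that the four rectangles
\[
[r_1,r_2]\times[s_1,s_4],\quad [r_3,r_4]\times[s_1,s_4],\quad
[r_1,r_4]\times[s_1,s_2],\quad [r_1,r_4]\times[s_3,s_4]
\]
are inner intervals, while $[r_2,r_3]\times[s_2,s_3]$ is not. Its {\em degree} is the fine degree of $x_{r_1s_1}x_{r_2s_3}x_{r_3s_2}x_{r_4s_4}$. It surrounds every gap inside the frame.

\begin{Theorem}
\label{main}
Let $\Pc$ be a finite collection of cells, let $i\geq0$, and let $\alpha$ be the fine degree of a monomial of degree $i+2$.
\begin{enumerate}
\item[{\em (a)}] If $\alpha$ surrounds no gap, then
\[
\beta_{i,\alpha}(I_\Pc)=\binom{\gamma(\alpha)-2}{i+2}.
\]
\item[{\em (b)}] If $\alpha$ surrounds a gap, then $\beta_{i,\alpha}(I_\Pc)=0$, unless $i=2$ and $\alpha$ is the degree of a frame. In that case $\beta_{2,\alpha}(I_\Pc)=1$.
\end{enumerate}
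\end{Theorem}

\begin{proof}
(a) Let $u$ be the multidegree of $\alpha$, and let $G_\alpha$ be the set of positions in $A_u\times B_u$ which are not edges of $F_\alpha$. A monomial of fine degree $\alpha$ has all its factors in $G_\alpha$. Conversely, consider a monomial of multidegree $u$ with all factors in $G_\alpha$. Each gap has a quadrant in which neither $\alpha$ nor this monomial has a factor. The numbers of factors in the other three quadrants are then determined by $u$. So the monomial has fine degree $\alpha$.

Next, every $2$-minor with entries in $G_\alpha$ is an inner minor. For if its rectangle contained a gap, it would have a corner in each quadrant of that gap, and one of these corners would be an edge of $F_\alpha$.

By these two facts and Lemma~\ref{support} we have $Z_i(I_\Pc)_\alpha=Z_i(I_2(G_\alpha))_u$. Now apply Theorem~\ref{formula}.

\medskip
(b) Fix a gap surrounded by $\alpha$, with quadrants $Q_{ab}$, and set $d=i+2$. Then $d\geq 4$. A cycle $z\in\Kc$ with quadratic coefficients has its coefficients in $I_\Pc$ if and only if the following holds for all products $\eta$ of the $\xi_e$ and all positions $(r,s)$, $(r',s')$:
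\begin{enumerate}
\item[$(*)$] the coefficients of $x_{rs}x_{r's'}\eta$ and $x_{rs'}x_{r's}\eta$ in $z$ have sum zero, and they vanish unless the two positions are opposite corners of an inner interval.
\end{enumerate}

Let $z\in Z_i(I_\Pc)_\alpha$. The {\em content} of a monomial of $\Kc$ is the monomial of $S$ obtained by replacing each $\xi_e$ by $x_e$. Since $\kappa$ preserves the content, the part $z_\nu$ of $z$ of content $\nu$ is again a cycle.

We claim that $z_\nu=0$ if $\nu$ is not squarefree. By $(*)$, no term of $z$ involves a square $x_e^2$. So a term of $z_\nu$ has the form $c\,x_ex_f\xi_e\eta$ with $e\neq f$ and $c\in K$. The only other term which could contribute to the coefficient of $x_e^2x_f\eta$ in $\kappa z$ is a multiple of $x_e^2\xi_f\eta$, and this does not occur. Hence $c=0$.

Now let $\nu=x_{e_1}\cdots x_{e_d}$ be squarefree, with a factor in each quadrant. Since $\Kc$ is exact in positive degrees, there are $\varphi_1,\ldots,\varphi_d\in K$ such that
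\begin{equation}
\label{boundary}
z_\nu=\kappa\Bigl(\sum_{j=1}^d(-1)^j\varphi_j\,x_{e_j}\,\xi_{e_1}\cdots\widehat{\xi_{e_j}}\cdots\xi_{e_d}\Bigr).
\end{equation}
For $j<l$, the coefficient of $x_{e_j}x_{e_l}\prod_{m\neq j,l}\xi_{e_m}$ in $z_\nu$ is
\begin{equation}
\label{coefficient}
(-1)^{j+l}(\varphi_j-\varphi_l).
\end{equation}
By $(*)$ it vanishes if $e_j$ and $e_l$ lie in opposite quadrants. All four quadrants are occupied, so $\varphi_j$ has one value for all $e_j\in Q_{11}\cup Q_{22}$ and one value for all $e_j\in Q_{12}\cup Q_{21}$. Let $\lambda(e_1,\ldots,e_d)$ be the first value minus the second, and set $\lambda=0$ on sequences with a repeated entry. Thus $\lambda$ is defined on all sequences of $d$ positions which meet every quadrant, and it determines $z$. It has the following properties, the first by (\ref{boundary}), and the other two by (\ref{coefficient}) and $(*)$:
\begin{enumerate}
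\item[(i)] $\lambda$ changes sign if two entries are interchanged;
\item[(ii)] $\lambda$ changes sign if an entry in $Q_{a1}$ and an entry in $Q_{a2}$ exchange their rows;
\item[(iii)] $\lambda$ changes sign if an entry in $Q_{1b}$ and an entry in $Q_{2b}$ exchange their columns.
\end{enumerate}
Note that the moves in (ii) and (iii) leave each entry in its quadrant.

Suppose that $d\geq5$. Then two entries, say $e_1$ and $e_2$, lie in the same quadrant. With the help of an entry in a neighboring quadrant, three moves of type (ii) exchange the rows of $e_1$ and $e_2$ and change nothing else. Likewise three moves of type (iii) exchange their columns. These six moves preserve $\lambda$ and interchange $e_1$ and $e_2$. By (i) it follows that $\lambda=0$, and so $z=0$.

Finally let $d=4$. We list the factors of a monomial in the order $Q_{11}$, $Q_{12}$, $Q_{21}$, $Q_{22}$. Suppose that $\lambda(e_1,\ldots,e_4)\neq0$. By (ii) and (iii) the four entries have distinct rows and distinct columns, two on each side of the gap. There are $16$ monomials with these rows and columns and one factor in each quadrant. They arise from each other by the four commuting moves in (ii) and (iii). Hence $\lambda$ is determined by one of its values, which shows that $\beta_{2,\alpha}(I_\Pc)\leq1$. Moreover, $\lambda$ is nonzero on all $16$ monomials. By (\ref{coefficient}) and $(*)$, any two factors of such a monomial in neighboring quadrants are opposite corners of an inner interval. So the eight lines form a frame, and $\alpha$ is its degree.

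Conversely, let $\alpha$ be the degree of a frame, and take for the gap a cell inside it. The four moves are then given by inner minors, so all $16$ monomials have fine degree $\alpha$. Assign to them values $\lambda=\pm1$ such that each move changes the sign. Define $z_\nu$ by (\ref{boundary}) with $\varphi_1=\varphi_4=\lambda$ and $\varphi_2=\varphi_3=0$. The sum of the $z_\nu$ is a nonzero cycle, and by (\ref{coefficient}) it satisfies $(*)$. Thus $\beta_{2,\alpha}(I_\Pc)=1$.
\end{proof}

\begin{Corollary}
\label{green}
Let $\Pc$ be a finite collection of cells and $i\geq0$. Then $\beta_{i,i+2}(I_\Pc)\neq0$ if and only if $\Pc$ has an inner interval of $w\times h$ cells with $w+h=i+2$.
\end{Corollary}

\begin{proof}
Let $G$ be the vertex set of such an interval. Then $Z_i(I_2(G))\subset Z_i(I_\Pc)$, and the smaller space is nonzero by Corollary~\ref{total}(b).

Conversely, let $\beta_{i,\alpha}(I_\Pc)\neq0$ for a fine degree $\alpha$ of weight $i+2$. It is enough to find an inner interval with $w+h\geq i+2$. If $\alpha$ is the degree of a frame, then $i=2$, and each of the four rectangles of the frame has $w+h\geq4$. Otherwise $\alpha$ surrounds no gap. By Corollary~\ref{total}(b), the set $G_\alpha$ from the proof of Theorem~\ref{main} contains a set $A\times B$ with $|A|,|B|\geq2$ and $|A|+|B|=i+4$. The minor on the extreme rows of $A$ and the extreme columns of $B$ is an inner minor, and its interval has $w+h\geq i+2$.
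\end{proof}

For convex polyominoes the next statement is due to Ene, Herzog and Hibi \cite{EHH}.

\begin{Corollary}
The ideal $I_\Pc$ of a collection of cells has a linear resolution if and only if $\Pc$ is a rectangle of width one or of height one.
\end{Corollary}

\begin{proof}
For such a rectangle the Eagon--Northcott complex is a linear resolution. Conversely, suppose that the resolution is linear. By Corollary~\ref{green}, the projective dimension of $S/I_\Pc$ is $w+h-1$ for some inner interval of $w\times h$ cells. After inverting all variables, $I_\Pc$ becomes the ideal of the lattice spanned by the exponent vectors of the minors of the cells. This lattice has rank $|\Pc|$, see \cite[Lemma 1.1]{HQS}, whose proof does not use connectedness. So $I_\Pc$ has a minimal prime of height $|\Pc|$, and
\[
|\Pc|\leq w+h-1\leq wh\leq|\Pc|.
\]
Hence $\Pc$ is this interval, and $w=1$ or $h=1$.
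\end{proof}

\begin{Corollary}
\label{table}
Suppose that $K[\Pc]$ has regularity at most $2$, or that it is Gorenstein of regularity at most $4$. Then Theorem~\ref{main} and the Hilbert series determine all graded Betti numbers of $K[\Pc]$.
\end{Corollary}

\begin{proof}
Rows $0$ and $1$ of the Betti table of $K[\Pc]$ are known. In the Gorenstein case the last two rows are their mirror images. So at most one row is unknown. It is determined by the Hilbert series, which gives the alternating sum of the Betti numbers in each degree.
\end{proof}

As an example, let $\Pc$ be the square of $3\times3$ cells without its central cell. It has $20$ inner minors. Its four strips of three cells contribute $32$ to $\beta_{1,3}(I_\Pc)$. Each of the $16$ choices of three rows and three columns carries one fine degree with $\gamma=5$. Hence $\beta_{1,3}(I_\Pc)=48$. The strips contribute $12$ to $\beta_{2,4}(I_\Pc)$, and the only frame contributes $1$. By Corollary~\ref{green} the strand ends here. According to \cite{CNU}, the ring $K[\Pc]$ is Gorenstein of codimension $8$, and its $h$-polynomial is the rook polynomial of $\Pc$, whose coefficients are $1,8,16,8,1$. Thus the Betti table of $K[\Pc]$ is
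\[
\begin{array}{c|ccccccccc}
 &0&1&2&3&4&5&6&7&8\\ \hline
0&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
1&\cdot&20&48&13&\cdot&\cdot&\cdot&\cdot&\cdot\\
2&\cdot&\cdot&20&176&280&176&20&\cdot&\cdot\\
3&\cdot&\cdot&\cdot&\cdot&\cdot&13&48&20&\cdot\\
4&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&1
\end{array}
\]

\end{document}
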